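\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\age}{\mathfrak{age}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
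\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}

\title[Simple weight modules over solvable Lie algebras]
{Classification of simple weight modules over solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We parametrize the simple weight modules, with no restriction on
multiplicities, over an arbitrary finite dimensional complex solvable Lie
algebra. The parameters are a coadjoint orbit and a graded simple module over
a Weyl algebra, subject to a valuative condition. For orbits of dimension two
we turn this condition into inequalities for Block's irreducible differential
operators. This gives explicit lists for Lie algebras of arbitrarily large
dimension, and we also obtain the full list for the $2$-spatial ageing algebra.
As an application, we extend the Fernando--Mathieu description of simple
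Harish-Chandra modules to all finite dimensional complex Lie algebras.
\end{abstract}
\maketitle

\begin{center}
\parbox{110mm}{{\bf Keywords:} weight module, solvable Lie algebra, ageing
algebra, Weyl algebra, Harish-Chandra module}
\vspace{2mm}

\parbox{110mm}{{\bf Mathematics Subject Classification} 2020: 17B10, 17B30,
17B35}
\end{center}

\section{Introduction and description of the results}\label{s1}

The symmetry algebras of non-relativistic physics, such as the Schr\"odinger,
conformal Galilei and ageing algebras, have large nilpotent ideals, and the
representation theory of semisimple Lie algebras does not apply to them
directly. Their weight modules have mostly been studied one algebra, or one
family, at a time. This is so even for \emph{Harish-Chandra modules}, by which
we mean weight modules with finite dimensional weight spaces. Over reductive
Lie algebras the simple ones were classified by Fernando and Mathieu
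\cite{F,M}. Analogous results are known for Schr\"odinger algebras
\cite{D,LLW}, conformal Galilei algebras \cite{LMZ1} and current algebras
\cite{La}.

Few classifications allow infinite dimensional weight spaces. L\"u, Mazorchuk
and Zhao \cite{LMZ2} found all simple weight modules over the $1$-spatial
ageing algebra $\age(1)$, a solvable Lie algebra of dimension five, by
reduction to Block's description \cite{B} of simple modules over the first
Weyl algebra. Bavula and Lu then treated the Euclidean algebra, the algebra
$\mathfrak{sl}_2\ltimes\C^2$ and the Schr\"odinger algebra in one space
dimension \cite{BL1,BL2,BL3}. Very recently Grantcharov, Hartwig and Nguyen
\cite{GHN} treated $\mathfrak{sl}_3$. These papers rest on a presentation of
the centralizer of a Cartan subalgebra in the enveloping algebra, which has to
be found anew in each case.

Our aim is to extend the main theorem of \cite{LMZ2} from $\age(1)$ to
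\emph{every} finite dimensional solvable Lie algebra. One may assume that the
algebra is $\fh\ltimes\fn$, where $\fn$ is nilpotent and $\fh$ acts
diagonalizably. Theorem~\ref{thmmain} says that each simple weight module is a
loop module $V(f,L)$, for a unique orbit of $f\in\fn^*$ and a unique graded
simple module $L$ over a Weyl algebra $A_n$, and it determines exactly which
pairs $(f,L)$ occur. Here $2n$ is the dimension of the coadjoint orbit of $f$.
Simple $A_n$-modules are not classified for $n\ge2$, and we use them as
parameters. This cannot be avoided, because all of them occur
(Remark~\ref{remweyl}). In three situations we make the answer explicit:
\begin{itemize}
\item for Harish-Chandra modules over any solvable Lie algebra
(Corollary~\ref{corHC});
\item for all simple weight modules with $n\le1$, in terms of Block's
operators (Theorem~\ref{thmtwo}); this settles the problem whenever $\fn$ has
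an abelian ideal of codimension one, and in particular for $\age(1)$;
\item for all simple weight modules over $\age(2)$, the only other solvable
ageing algebra (Theorem~\ref{thmage}).
\end{itemize}
The method also applies beyond the solvable case. Theorem~\ref{thmall} shows
that the simple Harish-Chandra modules over an \emph{arbitrary} finite
dimensional Lie algebra arise by parabolic induction from tensor products of
an explicit multiplicity free module and a module from the Fernando--Mathieu
list.

Several of our tools have earlier sources. Graded simple modules were related
to loop modules, in a general setting, in \cite{BiL,MZ,EK}; there simplicity
of a loop module is expressed as minimality of a covering. Lemma~\ref{lemweyl}
is a graded form of a theorem of Dixmier, and Lemma~\ref{lemloop} is a variant
of the localization theorems of \cite{BGR,Mc}. The compactness argument in
Theorem~\ref{thmmain} is modelled on one of Bieri and Strebel \cite{BS}. The
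cone of injective roots and the reduction by parabolic induction come from
\cite{F,DMP}, and the splitting of an oscillator factor is used in
\cite{LMZ1} for Heisenberg ideals.

Section~\ref{s2} fixes the setting. Section~\ref{s3} contains the main
theorem. Section~\ref{s4} deals with orbits of dimension two and with the
ageing algebras, and Section~\ref{s5} with arbitrary Lie algebras.

\section{Preliminaries}\label{s2}

The ground field is $\C$, Lie algebras are finite dimensional, and
$\Z_+=\{0,1,2,\dots\}$. Our simple modules have at most countable dimension,
so their endomorphisms are scalars. The Weyl algebra $A_n$ has the usual
generators $x_i,\partial_i$. We put $\theta_i=x_i\partial_i$ and $A_0=\C$.
We recall that if $\xi,\eta$ are operators on a space $M$ with $[\eta,\xi]=1$
and $\eta$ locally nilpotent, then
\begin{equation}\label{fock}
\xi\text{ is injective}\quad\text{and}\quad
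M=\bigoplus_{k\ge0}\xi^k\ker\eta .
\end{equation}

Let $\fc$ be a Cartan subalgebra of a Lie algebra $\fg$. A \emph{weight
module} is a module on which $\fc$ is diagonalizable. If $h\in\fc$ and $a$
lies in the generalized root space of $\alpha$, then $[h,a]-\alpha(h)a$ kills
every weight module. After passing to a quotient of $\fg$ we may thus assume
that $\ad\fc$ is diagonalizable. A torus of automorphisms preserves some Levi
subalgebra \cite{Mo}, so there is an $\ad\fc$-stable Levi subalgebra $\fs$.
Let $\fr$ be the radical, $\fn=[\fg,\fr]$, and let $\fz$ be a complement of
$\fc\cap\fn$ in $\fc\cap\fr$. Then $\fr=\fz\oplus\fn$ and
$[\fc\cap\fr,\fs]\subset\fr\cap\fs=0$. Elements of $\fc\cap\fn$ are both
$\ad$-nilpotent and $\ad$-diagonalizable, hence central, and they act by
scalars on simple modules. So there is no loss in working with
\begin{equation}\label{form}
\fg=(\fs\oplus\fz)\ltimes\fn,\qquad \fh=\fh_\fs\oplus\fz ,
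\end{equation}
where $\fs$ is semisimple with Cartan subalgebra $\fh_\fs$, the algebra $\fz$
is abelian, $\fn$ is nilpotent, and $\fh$ acts diagonalizably on $\fn$. From
now on weights are taken with respect to $\fh$, and $\wt(V)$ is the set of
weights of $V$. We put $\fb=\fh\ltimes\fn$. If $\fg$ is solvable, then
$\fg=\fb$.

A \emph{root vector} is a nonzero weight vector of $\fg$. Let
$\Lambda\subset\fh^*$ be the group generated by the weights of $\fg$. For
$\Delta\subset\Lambda$ we denote by $\cone\Delta$ the convex cone spanned by
$\Delta$ in $\Lambda_\R=\Lambda\otimes_\Z\R$. A root vector of nonzero weight
is $\ad$-nilpotent, so on a simple weight module $V$ it is either injective or
locally nilpotent. Let $\Delta(V)$ be the set of nonzero weights of injective
root vectors, and let $C(V)=\cone\Delta(V)$.

\begin{lem}\label{lemcone}
Let $V$ be a simple weight module.
\begin{enumerate}[$($a$)$]
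\item There is a finite set $\Phi\subset\wt(V)$ with
$\wt(V)=\Phi+\Z_+\Delta(V)$.
\item If $V$ admits an injective linear operator of degree
$\lambda\in\Lambda$, then $\lambda\in C(V)$.
\item If $V$ is a Harish-Chandra module and $C(V)$ is a linear subspace, then
every injective homogeneous operator on $V$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Order a basis of root vectors so that the locally nilpotent ones come last.
Ordered monomials in the latter, applied to a fixed weight vector, span a
finite dimensional space. The PBW Theorem now gives claim~(a). In claim~(b)
we have $\mu+k\lambda\in\wt(V)$ for $\mu\in\wt(V)$ and all $k\ge0$, and it
remains to use (a) and let $k\to\infty$. In claim~(c), let $\xi$ be injective
of degree $\lambda$. By (b) we have $-k\lambda\in\Z_+\Delta(V)$ for some
$k\ge1$, so there is an injective operator $\eta$ of degree $-k\lambda$. Then
$\xi^k\eta$ is bijective on each weight space, and $\xi$ is surjective.
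\end{proof}

Put $U=U(\fn)=\bigoplus_{\lambda\in\Lambda}U_\lambda$ and let $\bN$ be the
adjoint group of $\fn$. We use the following facts from
\cite[Sections~4.7 and~6.2]{Di}. Every nonzero ideal of a quotient of $U$
contains a nonzero central element. The primitive ideals of $U$ are its
maximal ideals. The Dixmier map $f\mapsto J_f$ is a bijection from
$\fn^*/\bN$ to the set of these ideals, and it commutes with automorphisms of
$\fn$. Finally, $U/J_f\cong A_n$, where $2n=\dim\bN f$.

The torus $\bT=\Hom(\Lambda,\C^*)$ acts on $\fg$ and on $U$. Let $\bT_f$ be
the stabilizer of $J_f$, equivalently of $\bN f$, and let
$\Lambda_f\subset\Lambda$ be the group of characters which are trivial on
$\bT_f$. A bar denotes the class modulo $\Lambda_f$. The algebra $U/J_f$ is
graded by $\Lambda/\Lambda_f$.

\section{Simple weight modules over solvable Lie algebras}\label{s3}

This section concerns modules over $\fb$. We first choose homogeneous
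coordinates on $U/J_f$.

\begin{lem}\label{lemweyl}
For $f\in\fn^*$ there are $\gamma_1,\dots,\gamma_n\in\Lambda/\Lambda_f$ and a
surjection $\pi:U\to A_n$ with kernel $J_f$ which respects the
$\Lambda/\Lambda_f$-gradings, where $\deg x_i=\gamma_i=-\deg\partial_i$. If
$n=1$, one can arrange that $\pi(\fn)\subset\C\partial_1+\C[x_1]$.
\end{lem}

\begin{proof}
Let $A$ be any $\Lambda/\Lambda_f$-graded algebra with centre $\C$, generated
by a finite dimensional graded nilpotent Lie subalgebra $\fm\ni1$. We show by
induction on $\dim\fm$ that $A$ is a Weyl algebra with homogeneous generators.
If $\fm\ne\C$, choose a homogeneous $x\in\fm\setminus\C$ with
$[\fm,x]\subset\C$. As $x$ is not central, there is a homogeneous
$\partial\in\fm$ with $[\partial,x]=1$. Let $A^x$ be the centralizer of $x$
and $A'$ that of $\{x,\partial\}$. Both $\ad x$ and $\ad\partial$ are locally
nilpotent, so \eqref{fock} gives $A=\bigoplus_kA^x\partial^k$ and
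$A^x=\bigoplus_kx^kA'$. Hence $A=A_1\otimes A'$, and $A'$ has centre $\C$.
Since $\fm=\C\partial\oplus(\fm\cap A^x)$, the PBW Theorem shows that
$\fm\cap A^x$ generates $A^x$. Its image generates $A'\cong A^x/xA^x$, and
induction applies. If $n=1$, then $A^x=\C[x]$.
\end{proof}

We fix such a map $\pi$ for each $f$ and put
$\Delta_f=\{\alpha\mid\pi(\fn_\alpha)\ne0\}$. Write $u^\mu$ for the standard
basis of the group algebra of $\fh^*$, and define
\[
B_f=\bigoplus_{\lambda\in\Lambda}(A_n)_{\bar\lambda}\otimes u^\lambda,
\qquad
\hat\pi:U\to B_f,\quad \hat\pi(a)=\pi(a)\otimes u^\lambda\ \ (a\in U_\lambda).
\]
The algebra $B_f$ is a domain, and its centre is spanned by the elements
$u^\lambda=1\otimes u^\lambda$ with $\lambda\in\Lambda_f$. Let $R_f$ and $Q_f$
be the image and the kernel of $\hat\pi$. Thus $Q_f$ is the largest
$\Lambda$-graded ideal contained in $J_f$.

\begin{lem}\label{lemloop}
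{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item Let $Q\ne U$ be a $\Lambda$-graded ideal. Suppose that the nonzero
homogeneous central elements of $U/Q$ are not zero divisors, and that any two
of them of equal degree are proportional. Then $\{f\mid Q_f=Q\}$ is a single
orbit of $\bT\ltimes\bN$.
\item For every $f$ there is $\delta\in\Lambda_f$ such that $u^\delta\in R_f$
and $B_f=R_f[u^{-\delta}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde R$ be obtained from $U/Q$ by inverting all nonzero homogeneous
central elements. Its centre $\tilde Z$ is isomorphic, as a graded algebra, to
the group algebra of a subgroup $\Lambda'\subset\Lambda$. For a character
$\chi$ of $\tilde Z$ put $R(\chi)=\tilde R/(\ker\chi)\tilde R$. This algebra
is graded by $\Lambda/\Lambda'$, and each $\tilde R_\lambda$ maps bijectively
onto its component of degree $\lambda+\Lambda'$. So a homogeneous central
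element of $R(\chi)$ lifts to a central element of $\tilde R$, and $R(\chi)$
has centre $\C$. The map $U\to R(\chi)$ is surjective. Hence $R(\chi)$ is
simple and the kernel $J(\chi)$ is primitive. As $\tilde R_\lambda\to R(\chi)$
is injective, the largest graded ideal in $J(\chi)$ is $Q$.

Conversely, if $Q_f=Q$, then the nonzero homogeneous central elements of $U/Q$
become nonzero scalars in $U/J_f$. So $J_f$ contains, and hence equals, some
$J(\chi)$. The ideal $J(\chi)$ determines $\chi$, and $\bT$ permutes the
characters $\chi$ transitively. Claim~(a) follows. The stabilizer of $\chi$
consists of the elements of $\bT$ trivial on $\Lambda'$, so
$\Lambda'=\Lambda_f$.

The ideal $Q_f$ satisfies the hypothesis of (a), since $R_f$ is a domain whose
homogeneous central elements are multiples of the $u^\lambda$. Thus
$\Lambda_f$ is generated by finitely many $\lambda$ with $u^\lambda\in R_f$.
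If $\delta$ is their sum, then $R_f[u^{-\delta}]$ contains $u^\lambda$ for all
$\lambda\in\Lambda_f$. As $\pi$ is surjective, this proves claim~(b).
\end{proof}

We fix such a $\delta$. Since $1\in\pi(U_\delta)$, we have
\begin{equation}\label{nested}
\pi(U_{-k\delta})\subset\pi(U_{-\delta})\qquad(k\ge1).
\end{equation}

By a \emph{graded} $A_n$-module we mean one graded by $\fh^*/\Lambda_f$.
Isomorphisms of graded modules preserve degrees. A nonzero graded module is
\emph{graded simple} if it has no proper nonzero graded submodule. For a
graded module $L$ put
\[
V(f,L)=\bigoplus_{\mu\in\fh^*}L_{\bar\mu}\otimes u^\mu .
\]
The functor $L\mapsto V(f,L)$ is an equivalence onto the category of
$\fh^*$-graded $B_f$-modules. A quasi-inverse is obtained by setting
$u^\lambda=1$ for $\lambda\in\Lambda_f$. We make $V(f,L)$ a weight
$\fb$-module by
\[
h(v\otimes u^\mu)=\mu(h)v\otimes u^\mu,\qquad
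a(v\otimes u^\mu)=\pi(a)v\otimes u^{\mu+\alpha}
\qquad(h\in\fh,\ a\in\fn_\alpha).
\]

A group homomorphism $w:\Lambda\to\R$ defines an exhaustive algebra filtration
on $A_n$:
\[
F^s_w=\sum_{w(\lambda)\ge s}\pi(U_\lambda)\quad(s\in\R),\qquad
F_w^+=\bigcup_{s>0}F_w^s .
\]
We say that an $A_n$-module is \emph{$w$-torsion} if each of its vectors is
killed by an element of the multiplicatively closed set $1+F_w^+$. We can now
state the main result.

\begin{thm}\label{thmmain}
Let $\mathcal O$ be a set of representatives for the orbits of
$\bT\ltimes\bN$ in $\fn^*$.
\begin{enumerate}[$($a$)$]
\item Every simple weight $\fb$-module is isomorphic to $V(f,L)$ for a unique
$f\in\mathcal O$ and a graded simple $A_n$-module $L$, which is unique up to
isomorphism.
\item Let $L$ be graded simple and let $v\in L$ be nonzero and homogeneous.
The following are equivalent:
\begin{enumerate}[$($i$)$]
\item the $\fb$-module $V(f,L)$ is simple;
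\item $v\in\pi(U_{-\delta})v$;
\item $L$ is $w$-torsion for every $w:\Lambda\to\R$ with $w(\Lambda_f)\ne0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Let $V$ be a simple weight module. The ideal $Q=\Ann_UV$ is graded. The kernel
and the image of a nonzero homogeneous central element of $U/Q$ are submodules
of $V$, so such an element is bijective. The ratio of two such elements of
equal degree is an endomorphism of $V$, hence a scalar. By
Lemma~\ref{lemloop} we have $Q=Q_f$ for a unique $f\in\mathcal O$, and the
action of $R_f$ extends uniquely to $B_f$. Thus $V\cong V(f,L)$ with $L$
graded simple. As $A_n$ is simple, $\Ann_UV(f,L)=Q_f$ whenever $L\ne0$.
Moreover, every $\fb$-isomorphism $V(f,L)\to V(f,L')$ is graded and
$B_f$-linear. This proves claim~(a).

For claim~(b), put $V=V(f,L)$ and $\hat v=v\otimes u^\mu$, where
$v\in L_{\bar\mu}$. Then $V$ is graded simple over $B_f$, and
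\begin{equation}\label{gen}
V=B_f\hat v=\sum_{\kappa\in\Lambda_f}R_fu^\kappa\hat v .
\end{equation}

{\bf Step 1}: If $V$ is finitely generated over $R_f$, then it is simple.

Let $V'$ be a nonzero submodule. The union of the increasing chain
$u^{-k\delta}V'$, $k\ge0$, is $B_fV'=V$. So $u^{-k\delta}V'=V$ for some $k$,
and $V'=u^{k\delta}V=V$.

{\bf Step 2}: Condition (i) implies (ii) and (iii).

We have $V=R_f\hat v$. Hence $u^\lambda\hat v\in(R_f)_\lambda\hat v$, that is,
$v\in\pi(U_\lambda)v$, for every $\lambda\in\Lambda_f$. This gives (ii). Given
$w$, choose $\lambda\in\Lambda_f$ with $w(\lambda)>0$. By the same argument,
each homogeneous vector of $L$ is killed by an element of $1+\pi(U_\lambda)$.
These elements have degree zero, so the components of an arbitrary vector can
be killed one after another. This gives (iii).

{\bf Step 3}: Condition (ii) implies (i).

We have $u^{-\delta}\hat v\in R_f\hat v$. So $R_f\hat v=B_f\hat v=V$, and
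Step~1 applies.

{\bf Step 4}: Condition (iii) implies (i).

Choose a Euclidean structure on $\Lambda_f\otimes\R$. For a unit vector $y$,
extend $(y,\cdot)$ to a homomorphism $w$ on $\Lambda$. We have $v\in F^+_wv$.
Taking components of degree $\bar\mu$, we find a finite set
$\Phi\subset\Lambda_f$ with
\[
v\in\sum_{\lambda\in\Phi}\pi(U_\lambda)v,\qquad
(y,\lambda)>0\ \text{ for all }\lambda\in\Phi .
\]
The same set serves for all unit vectors near $y$. By compactness of the
sphere there are $\epsilon,K>0$ such that, for each $y$, the set $\Phi$ can be
chosen with $(y,\lambda)\ge\epsilon$ and $|\lambda|\le K$ for all
$\lambda\in\Phi$. Let $\kappa\in\Lambda_f$ satisfy $2\epsilon|\kappa|>K^2$ and
take $y=\kappa/|\kappa|$. Then
\[
u^\kappa\hat v\in\sum_{\lambda\in\Phi}R_fu^{\kappa-\lambda}\hat v,\qquad
|\kappa-\lambda|^2\le|\kappa|^2-2\epsilon|\kappa|+K^2<|\kappa|^2 .
\]
By \eqref{gen} and induction on $|\kappa|$, the module $V$ is generated over
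$R_f$ by the finitely many $u^\kappa\hat v$ with $2\epsilon|\kappa|\le K^2$.
Step~1 applies again.
\end{proof}

Consider the modules $L_1\otimes\dots\otimes L_n$ in which $L_i$ is one of
\[
\C[x_i],\qquad \C[x_i^{\pm1}]/\C[x_i],\qquad
x_i^{a_i}\C[x_i^{\pm1}]\quad(a_i\notin\Z).
\]
Put $\Sigma_i=\Z_+$, $-\Z_+$ or $\Z$, respectively, and
$\Sigma=\prod_i\Sigma_i$. It is well known that these are all the simple
$A_n$-modules in which the $\theta_i$ have a common eigenvector. We grade them
by giving one monomial an arbitrary degree, and call them \emph{monomial}.

Suppose that a graded simple module $L$ contains a homogeneous common
eigenvector $v$ of the $\theta_i$. Then $L$ is spanned by the homogeneous
vectors $y_1\cdots y_nv$, where $y_i$ is a power of $x_i$ or of $\partial_i$.
Their joint eigenvalues are distinct, so every submodule is graded, and $L$ is
monomial. This applies if $L$ has a nonzero finite dimensional component. It
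also applies if the $\gamma_i$ are linearly independent over $\Z$, for then
each nonzero component is a simple $\C[\theta_1,\dots,\theta_n]$-module.

\begin{cor}\label{corHC}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item For a given $f$, some $V(f,L)$ is simple if and only if
$\Lambda_f\subset\cone\Delta_f$.
\item The module $V(f,L)$ is a simple Harish-Chandra module if and only if $L$
is monomial and the following hold:
\begin{enumerate}[$($i$)$]
\item $\sum_ik_i\gamma_i\ne0$ for every nonzero $(k_i)\in\Sigma$;
\item $\Lambda_f$ lies in the cone spanned by the weights of those root
vectors $a\in\fn$ for which $\pi(a)$ is injective on $L$.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
If $V=V(f,L)$ is simple, then $\Lambda_f\subset C(V)\subset\cone\Delta_f$ by
Lemma~\ref{lemcone}(b). So the conditions in (a) and (b)(ii) are necessary.

Suppose that $\Lambda_f\subset\cone\Delta_f$. Then $-k\delta\in\Z_+\Delta_f$
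for some $k\ge1$. Since $A_n$ is a domain, \eqref{nested} provides a nonzero
$a\in\pi(U_{-\delta})$. If $a$ is a scalar, we take $a=1$. Then
$A_n/A_n(1-a)$ is a nonzero cyclic graded module, and each of its graded
simple quotients satisfies Theorem~\ref{thmmain}(b)(ii). Claim~(a) follows.

For claim~(b) we may assume that $L$ is monomial. The exponents of its
monomials form a translate of $\Sigma$. By Dickson's lemma, any infinite set
of exponents contains two distinct points whose difference lies in $\Sigma$.
So (i) holds exactly when the components of $L$ are finite dimensional. If
(ii) holds as well, some $a\in\pi(U_{-k\delta})$, $k\ge1$, is injective, hence
bijective, on each component. Then
$v\in\sum_{j\ge1}\C a^jv\subset\pi(U_{-\delta})v$ for homogeneous $v$, and
$V(f,L)$ is simple.
\end{proof}

\begin{rem}\label{remweyl}
Let $\fn$ be the direct sum of the Heisenberg algebra with basis
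$p_1,q_1,\dots,p_n,q_n,z$ and of an abelian algebra with basis $c_+,c_-$. Let
$\fh=\C h$, where $h$ has eigenvalue $1$ on $p_i,c_+$ and $-1$ on $q_i,c_-$.
If $\pi(z)=\pi(c_\pm)=1$, then $\Lambda_f=\Lambda$ and one can take
$\delta=0$. Every simple $A_n$-module then gives a simple weight module. Thus
any classification for all solvable Lie algebras must involve all simple
modules over all Weyl algebras.
\end{rem}

\section{Orbits of dimension two and the ageing algebras}\label{s4}

For $n=0$ the module $L$ is one-dimensional, and Corollary~\ref{corHC}(a)
decides simplicity. To treat $n=1$ we need Block's description of simple
$A_1$-modules.

Let $X,Y$ be generators of $A_1$ with $[Y,X]=1$, and let
$\mathcal K=\C(X)[Y]$. By \cite{B}, a simple $A_1$-module $N$ is either
$A_1/A_1(X-c)$ for some $c\in\C$, or torsion-free over $\C[X]$. The map
$N\mapsto\C(X)\otimes_{\C[X]}N$ is a bijection between isomorphism classes of
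the latter modules and of simple $\mathcal K$-modules. These have the form
$\mathcal K/\mathcal KH$ with $H$ irreducible.

For a real number $s\ge1$ and $H_k\in\C(X)$, put
\[
\nu_s\Big(\sum_kH_kY^k\Big)=\min_k(\ord_0H_k-sk).
\]
This defines a filtration on $\mathcal K$. The associated graded algebra is
$\C[X^{\pm1}][Y]$, where $[Y,X]=1$ if $s=1$ and $[Y,X]=0$ if $s>1$. It is a
domain, so $\nu_s$ is a valuation. We call an $A_1$-module
\emph{$s$-irregular for $(X,Y)$} if each of its vectors is fixed by some
$a\in A_1$ with $\nu_s(a)>0$.

\begin{lem}\label{lemirr}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item The module $A_1/A_1(X-c)$ is $s$-irregular if and only if $c\ne0$.
\item The torsion-free simple module $N$ corresponding to $H=\sum_kH_kY^k$ is
$s$-irregular if and only if $H_0\ne0$ and $\ord_0(H_k/H_0)>sk$ for all
$k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
In a simple module it suffices to test one nonzero vector $v$. Indeed, if
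$av=v$, $v'=bv$ and $v=b'v'$, then $ba^kb'$ fixes $v'$ for every $k$. So we
must decide whether the annihilator of $v$ contains an element with initial
form $1$.

In claim~(a) the element $1-X/c$ will do if $c\ne0$. If $c=0$, we would need
an element of $A_1$ with initial form $X^{-1}$, and there is none.

In claim~(b), choose a nonzero $g\in\C[X]$ with $v=g+\mathcal KH\in N$. The
annihilator of $v$ in $\mathcal K$ is $\mathcal KHg^{-1}$. It contains an
element with initial form $1$ exactly when the initial form of $H$ does not
involve $Y$, which is the stated condition. The coefficients of such an
element have no pole at $0$, so left multiplication by a suitable polynomial
with constant term $1$ moves it into $A_1$.
\end{proof}

Now let $\dim\bN f=2$, and write $t=x_1$ and $\partial=\partial_1$, so that
$\pi(\fn)\subset\C\partial+\C[t]$. Fix a basis $\{a_j\}$ of $\fn$ with
$a_j\in\fn_{\alpha_j}$. To $w:\Lambda\to\R$ we attach the following data. Put
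$w_j=w(\alpha_j)$. Among the indices with $\pi(a_j)\notin\C[t]$, choose one
for which $w_j$ is largest. Call this value $b$, and let $D\in\partial+\C[t]$
be a scalar multiple of the corresponding $\pi(a_j)$. For every $j$ define
$g_j\in\C[t]$ by $\pi(a_j)\in g_j+\C D$, and put
\[
I_+=\{j\mid g_j\ne0,\ w_j>0\}.
\]

\begin{thm}\label{thmtwo}
Let $\dim\bN f=2$ and let $L$ be graded simple. Then $V(f,L)$ is simple if and
only if, for every $w$ with $w(\Lambda_f)\ne0$, one of the following holds:
\begin{enumerate}[$($i$)$]
\item $I_+\ne\varnothing$ and, for each common zero $c$ of the $g_j$ with
$j\in I_+$, the module $L$ is $(-b/r_c)$-irregular for $(t-c,D)$, where
$r_c=\max_{j\in I_+}w_j/\ord_cg_j$;
\item $I_+=\varnothing$, $b>0$, and $L$ is $(-r/b)$-irregular for $(D,-t)$,
where $r=\max\{w_j/\deg g_j\mid\deg g_j>0\}$.
\end{enumerate}
The numbers $-b/r_c$ and $-r/b$ occurring here are at least $1$.
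\end{thm}

\begin{proof}
Fix $w$ and write $F^s=F_w^s$. By Theorem~\ref{thmmain} it is enough to show
that a nonzero $A_1$-module is $w$-torsion if and only if it satisfies (i) or
(ii).

Give $D$ the weight $b$ and $g_j$ the weight $w_j$. By maximality of $b$ we
have $g_j\in F^{w_j}$, and $F^s$ is spanned by the products of $D$ and the
$g_j$ of total weight at least $s$. Furthermore,
\begin{equation}\label{der}
g_j'=[D,\pi(a_j)]\in\sum_{w_k=w_j+b}\C g_k .
\end{equation}
We will find a function $\nu$ on $A_1$ with $\nu(aa')\ge\nu(a)+\nu(a')$, and a
constant $K'$, such that
\begin{equation}\label{sandwich}
\{a\mid\nu(a)\ge s+K'\}\subset F^s\subset\{a\mid\nu(a)\ge s\}
\qquad(s\in\R).
\end{equation}
A vector fixed by $a$ is fixed by all powers of $a$. So \eqref{sandwich}
implies that a module is $w$-torsion exactly when each vector is fixed by some
$a$ with $\nu(a)>0$.

{\bf Case~1.} Suppose that $I_+\ne\varnothing$.

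If $g_j$ is constant for some $j\in I_+$, then $1\in F_w^+$. Every module is
then $w$-torsion, and (i) is vacuous. Otherwise $\C[t]$ is a finite module
over $\C[g_j]\subset F^0$, where $j\in I_+$. Hence $\C[t]\subset F^{-K}$ for
some $K$.

Let $c$ be a common zero, let $j$ attain the maximum $r_c$, and put
$m=\ord_cg_j$. Since $g_j^{(m)}(c)\ne0$, formula \eqref{der} gives an index
$k$ with $g_k(c)\ne0$ and $w_k=m(r_c+b)$. This index is not in $I_+$, so
$-b/r_c\ge1$. Let $\nu^c$ be $r_c$ times the valuation $\nu_{-b/r_c}$ for
$(t-c,D)$, and let $\nu=\min_c\nu^c$. If there is no common zero, we put
$\nu=+\infty$. We have $\nu(D)\ge b$ and $\nu(g_j)\ge w_j$ for all $j$, which
gives the second inclusion in \eqref{sandwich}.

Put $K'=K+\max_{j\in I_+}w_j$. For $s>-K$, the space $F^s$ contains the ideal
of $\C[t]$ generated by the polynomials $g_j^{\lceil(s+K)/w_j\rceil}$ with
$j\in I_+$. Their greatest common divisor vanishes only at the common zeros
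$c$, and there to order at most $(s+K')/r_c$. So $F^s$ contains every
$g\in\C[t]$ with $\nu(g)\ge s+K'$. For $s\le-K$ this is trivially true.
Applying it to the coefficients in $A_1=\bigoplus_k\C[t]D^k$, we get the first
inclusion.

It follows that a $w$-torsion module satisfies (i). Conversely, suppose that
for each $c$ a vector $v$ is killed by an element $d_c$ with
$\nu^c(1-d_c)>0$. Choose polynomials $e_c$ such that $e_c-1$ vanishes to high
order at $c$ and $e_c$ vanishes to high order at the other common zeros. Then
$d=\sum_ce_cd_c$ kills $v$ and $\nu(1-d)>0$.

{\bf Case~2.} Suppose that $I_+=\varnothing$.

If $b\le0$, then $F_w^+=0$ and no nonzero module is $w$-torsion. Let $b>0$.
Some $g_j$ is nonconstant, because $\pi(U)$ is not commutative. Let $j$ attain
the maximum $r$ and put $m=\deg g_j$. As $g_j^{(m)}\ne0$, formula \eqref{der}
gives $m(r+b)\le0$, so $-r/b\ge1$. Let $\nu$ be $b$ times the valuation
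$\nu_{-r/b}$ for $(D,-t)$. Then $\nu(D)=b$ and $\nu(t)=r$, and
$\nu(g_k)=r\deg g_k\ge w_k$ whenever $g_k\ne0$. This gives the second
inclusion in \eqref{sandwich}.

Choose $K'$ with $1,t,\dots,t^{m-1}\in F^{-K'}$. The power $t^i$ is a linear
combination of products $t^lg_j^k$ with $l<m$ and $km\le i$. Hence
$t^i\in F^{ri-K'}$ and $D^kt^i\in F^{bk+ri-K'}$. This gives the first
inclusion.
\end{proof}

Theorem~\ref{thmtwo} is a classification in the same sense as those of
\cite{B,LMZ2}. If $\gamma_1$ has infinite order, then $L$ is monomial. If
$\gamma_1$ has finite order $m$, we use Clifford theory for the action of the
$m$-th roots of unity on $A_1$. It shows that $L$ is a finite direct sum of
twists of one simple $A_1$-module $N$, that every simple $N$ occurs, and that
$N$ determines $L$ up to a shift of the grading. The twists preserve $F_w^+$,
so $L$ may be replaced by $N$ in (i) and (ii), and Lemma~\ref{lemirr} applies.
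Only finitely many pairs $(t-c,D)$ and $(D,-t)$ appear as $w$ varies. If $\fn$
has an abelian ideal of codimension one, then $\dim\bN f\le2$ for all $f$, and
we obtain all simple weight modules.

\begin{exa}\label{exfil}
For $k\ge2$ let $\fb$ have the basis $h,q,p_0,\dots,p_k$, with $\fh=\C h$ and
nonzero brackets
\[
[h,q]=-q,\qquad[h,p_i]=ip_i,\qquad[p_i,q]=p_{i-1}\qquad(1\le i\le k).
\]
For $k=2$ this is $\age(1)$. The orbits of dimension two are given by
$\pi(q)=-\partial$ and $\pi(p_i)=g^{(k-i)}(t)$, where $g$ is a polynomial of
degree $d$, $1\le d\le k$, without a term in $t^{d-1}$. The torus acts by
$g(t)\mapsto\tau^kg(t/\tau)$.

If $g\in\C t^k$, then $\Lambda_f=0$ and every monomial module gives a simple
module. Otherwise $\Lambda_f\ne0$, and we must test $w=\pm\mathrm{id}$ on
$\Lambda=\Z$. For $w=\mathrm{id}$ there is no common zero. For
$w=-\mathrm{id}$ we have $I_+=\varnothing$, $b=1$ and $r=-k/d$. So $V(f,L)$ is
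simple if and only if the graded simple module $L$ is $(k/d)$-irregular for
$(\partial,-t)$. For $k=2$ the two values $k/d=1$ and $k/d=2$ correspond to
the two families of modules with infinite dimensional weight spaces in
\cite{LMZ2}, with nonzero and zero central charge respectively.
\end{exa}

We turn to $\age(2)$, which also has orbits of dimension four. In isotropic
space coordinates it is $\fh\ltimes\fn$, where $\fh^*$ has a basis
$\eps_1,\eps_2$ and $\fn$ has a basis $e,p_1,p_2,q_1,q_2,z$ of weights
$\eps_1+\eps_2,\eps_1,\eps_2,-\eps_1,-\eps_2,0$. The nonzero brackets in $\fn$
are
\[
[p_1,q_1]=[p_2,q_2]=z,\qquad[e,q_1]=p_2,\qquad[e,q_2]=p_1 .
\]
The algebra $\fh$ is spanned by the dilatation and the rotation.

Let $\mathcal I(c,s)$ be the set of isomorphism classes of simple
$A_1$-modules which are $s$-irregular for $(t-c,\partial)$. It is described by
Lemma~\ref{lemirr}. For $N\in\mathcal I(0,1)$ and $a\in\C/\Z$, let $N_a$ be
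the space $x^a\C[x^{\pm1}]\otimes N$, on which $A_2$ acts by
\[
x_1=x,\qquad x_2=x^{-1}t,\qquad
\partial_1=\frac{d}{dx}+x^{-1}t\partial,\qquad\partial_2=x\partial .
\]
Its homogeneous components are the subspaces $x^{a+i}\otimes N$.

\begin{thm}\label{thmage}
The simple weight $\age(2)$-modules are, up to isomorphism and without
repetition, the modules $V(f,L)$ given by the following table. Here
$\kappa\in\C^*$, and $L$ is taken with each shift of its grading.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c|l}
 &$\pi(z)$&$\pi(p_1),\pi(p_2)$&$\pi(q_1),\pi(q_2)$&$\pi(e)$&$\Lambda_f$&$L$\\
\hline
$1$&$0$&$0,\ 0$&$0,\ 0$&$0$&$0$&$\C$\\
$2$&$0$&$0,\ 0$&$1,\ 1$&$\kappa$&$\Lambda$&$\C$\\
$3$&$0$&$1,\ 0$&$\kappa,\ t$&$\partial$&$\Z\eps_1$&monomial\\
$4$&$0$&$0,\ 1$&$t,\ \kappa$&$\partial$&$\Z\eps_2$&monomial\\
$5$&$\kappa$&$\kappa\partial_1,\ \kappa\partial_2$&$x_1,\ x_2$&
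$\kappa\partial_1\partial_2$&$0$&monomial\\
$6$&$0$&$1,\ 1$&$t,\ t$&$\partial$&$\Lambda$&$\mathcal I(0,2)$\\
$7$&$0$&$1,\ 1$&$t,\ t-\kappa$&$\partial$&$\Lambda$&
$\mathcal I(0,1)\cap\mathcal I(\kappa,1)$\\
$8$&$\kappa$&$\kappa\partial_1,\ \kappa\partial_2$&$x_1,\ x_2$&
$\kappa\partial_1\partial_2+1$&$\Z(\eps_1+\eps_2)$&$N_a$
\end{tabular}
\end{center}
The nonzero weight spaces are one-dimensional in rows $1$--$5$ and infinite
dimensional in rows $6$--$8$.
\end{thm}

\begin{proof}
We go through the $\bT$-orbits of primitive ideals of $U$ and apply
Theorem~\ref{thmmain}. Modulo $z$, the elements $p_1$, $p_2$ and
$p_1q_1-p_2q_2$ are central, and the last one is $\bT$-invariant. Fixing their
values, with $(p_1,p_2)\ne(0,0)$, gives a quotient isomorphic to $A_1$.

{\bf Case~1.} Suppose that $\pi(z)=\pi(p_1)=\pi(p_2)=0$.

Then $\pi$ is a character, $\Delta_f\subset\{\eps_1+\eps_2,-\eps_1,-\eps_2\}$
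and $\Lambda_f=\Z\Delta_f$. By Corollary~\ref{corHC}(a), a simple module
exists exactly when $\Delta_f$ is empty or has three elements. This gives
rows 1 and~2.

{\bf Case~2.} Suppose that $\pi(z)=0$ and exactly one $\pi(p_i)$ is nonzero.

By symmetry and scaling we may take $\pi$ as in row~3, with $\kappa\in\C$.
Then $\Lambda_f=\Z\eps_1$ and $\gamma_1$ has infinite order. If $\kappa=0$,
then $-\eps_1\notin\cone\Delta_f$ and there is no simple module. If
$\kappa\ne0$, then $R_f=B_f$ and every monomial module occurs.

{\bf Case~3.} Suppose that $\pi(z)=0$ and both $\pi(p_i)$ are nonzero.

We may take $\pi$ as in row~7, with $\kappa\in\C$. Here $\Lambda_f=\Lambda$,
so $L$ is a simple $A_1$-module. We use Theorem~\ref{thmtwo} with
$\omega_i=w(\eps_i)$, so that $D=\partial$ and $b=\omega_1+\omega_2$. If some
$\omega_i>0$, there is no condition. If $\omega_1<0=\omega_2$, the condition
is $L\in\mathcal I(0,1)$. If $\omega_2<0=\omega_1$, it is
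$L\in\mathcal I(\kappa,1)$. If both $\omega_i$ are negative, there is no
condition for $\kappa\ne0$, while for $\kappa=0$ we get $L\in\mathcal I(0,s)$
with $s=(\omega_1+\omega_2)/\min(\omega_1,\omega_2)$. The largest such $s$
is~$2$. This gives rows 6 and~7.

{\bf Case~4.} Suppose that $\pi(z)=\kappa\ne0$.

We have $U/(z-\kappa)\cong A_2\otimes\C[e']$, where $e'=e-p_1p_2/\kappa$ has
weight $\eps_1+\eps_2$. If $\pi(e')=0$, we get row~5. Otherwise we may assume
that $\pi(e')=1$, as in row~8, and take $\delta=\eps_1+\eps_2$. With
$t=x_1x_2$ we have
\[
\pi(U_{-\delta})=\sum_{k\ge1}t^k\C[\theta_1,\theta_2]\subset tA_2\cap A_2t .
\]
Let $L$ be a graded module in which $v\in\pi(U_{-\delta})v$ for all
homogeneous $v$. Then $t$ is bijective on every graded submodule. So $L$ is a
module over
\[
A_2[t^{-1}]=\C[x^{\pm1}][\tfrac d{dx}]\otimes\C[t^{\pm1}][\partial],
\qquad x=x_1,
\]
and it is graded simple over this algebra if and only if it is so over $A_2$.
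The degree of $t$ is zero and that of $x$ has infinite order. Hence the graded
simple $A_2[t^{-1}]$-modules are the modules $x^a\C[x^{\pm1}]\otimes N$, where
$a\in\C/\Z$ and the simple $\C[t^{\pm1}][\partial]$-module $N$ are uniquely
determined. On each component $\theta_1-\theta_2$ is a scalar and
$\theta_2=t\partial$. Our condition on $L$ therefore says that $N$ is
$1$-irregular for $(t,\partial)$. Finally, $t$ is bijective on every submodule
of a $1$-irregular module, so such a module is simple over
$\C[t^{\pm1}][\partial]$ if and only if it is simple over $A_1$. This gives
row~8.
\end{proof}

\section{Simple Harish-Chandra modules over arbitrary Lie algebras}\label{s5}

Let $\fg$ be any Lie algebra of the form \eqref{form}. We call $f\in\fn^*$
\emph{admissible} if $J_f$ is stable under $\ad\fs$, the degrees
$\gamma_1,\dots,\gamma_n$ are linearly independent over $\Z$, and
$\cone\Delta_f$ is a linear subspace.

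Let $f$ be admissible. Then $\fs$ acts on $A_n=U/J_f$ by derivations. All
derivations of $A_n$ are inner \cite[Section~4.6]{Di}, and central extensions
of $\fs$ split uniquely. So there is a unique Lie algebra homomorphism
$\sigma:\fs\to A_n$ with $[\sigma(a),\pi(y)]=\pi([a,y])$ for $a\in\fs$ and
$y\in U$. By uniqueness it commutes with $\bT_f$. Setting
$\hat\sigma(a)=\sigma(a)\otimes u^\beta$ for $a\in\fs_\beta$, we extend
$\hat\pi$ to a homomorphism $\fs\ltimes\fn\to B_f$. The algebra $\fz$ acts on
$B_f$ through the grading, and we write $\mathcal B=B_f\rtimes U(\fz)$.

Take $a_1,\dots,a_n\notin\Z$ and consider
\[
P=V(f,L),\qquad
L=x_1^{a_1}\cdots x_n^{a_n}\C[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
The weights of $P$ form a coset of $\Z\Delta_f$, and all have multiplicity
one. For $h\in\fh_\fs$ the operator $h-\hat\sigma(h)$ has degree zero and
commutes with $B_f$, so it is a scalar. These scalars vanish after a shift of
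the grading by an element of $\fh^*$ which is zero on $\fz$. Such a shift does
not change $P$ as a $\mathcal B$-module. When the scalars vanish,
$\hat\sigma$ makes $P$ a $\fg$-module, and we call it an \emph{oscillator
module} attached to $f$. We regard $\fs$-modules as $\fg$-modules through the
projection $\fg\to\fs$.

\begin{lem}\label{lemosc}
Let $P$ be an oscillator module attached to $f$, and let $M$ be a simple
Harish-Chandra $\fs$-module.
\begin{enumerate}[$($a$)$]
\item The $\fg$-module $P\otimes M$ is simple.
\item It is a Harish-Chandra module if and only if
$C(M)\cap\cone\Delta_f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero homogeneous element of $A_n$ acts on $L$ by
$x^m\mapsto\varphi(m)x^{m+k}$, where $\varphi$ is a nonzero polynomial and
$k\in\Z^n$. It is not locally nilpotent. This is clear if $k=0$. If $k\ne0$,
local nilpotency would force $\varphi$ to have infinitely many zeros on each
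line $m+\Z k$, and so to vanish on a coset of $\Z^n$. Hence each root vector
$a\in\fn$ with $\pi(a)\ne0$, being $\ad$-nilpotent, is injective on the simple
module $L$. Since $\Lambda_f\subset\Z\Delta_f\subset\cone\Delta_f$,
Corollary~\ref{corHC}(b) shows that $P$ is simple over $\fb$. It is then
simple over $\mathcal B$ as well.

As a $\fb$-module, $P\otimes M$ is a direct sum of shifts of $P$. So is every
$\fg$-submodule $V'$, and therefore $u^\delta$ is bijective on $V'$. Thus $V'$
is stable under $\mathcal B\otimes1$, and consequently under
$1\otimes U(\fs)$. Claim~(a) follows from the density theorem.

The weight spaces of $P\otimes M$ are finite dimensional exactly when each
coset of $\Z\Delta_f$ meets $\wt(M)$ in a finite set. We use
Lemma~\ref{lemcone}(a). If the two cones in claim~(b) meet only in $0$, then
their translates have bounded intersections, and these sets are finite.
Otherwise the cones, being rational, share a nonzero element of
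$\Z_+\Delta(M)\cap\Z\Delta_f$, and one of these sets is infinite.
\end{proof}

We call the Harish-Chandra modules of Lemma~\ref{lemosc} \emph{basic}. The
possible factors $M$ are known by \cite{F,M}.

A homomorphism $w:\Lambda\to\Z$ gives a decomposition
$\fg=\fg^-\oplus\fg^0\oplus\fg^+$ according to the sign of $w$. The subalgebra
$\fg^0$ is again of the form \eqref{form}, with the same $\fh$. If $V^0$ is a
simple weight $\fg^0$-module and $\fg^+V^0=0$, then
$\Ind_{\fg^0\oplus\fg^+}^{\fg}V^0$ has a unique simple quotient, which we
denote by $\bar M_w(V^0)$.

\begin{thm}\label{thmall}
The simple Harish-Chandra $\fg$-modules are exactly the modules
$\bar M_w(V^0)$, where $w\in\Hom(\Lambda,\Z)$ and $V^0$ is a basic
$\fg^0$-module. A simple Harish-Chandra module $V$ for which $C(V)$ is a
linear subspace is itself basic.
\end{thm}

\begin{proof}
The eigenspaces of $w$ in $U(\fg^-)$ are finite dimensional, so the listed
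modules are Harish-Chandra modules. Conversely, let $V$ be a simple
Harish-Chandra module and put $C=C(V)$. Choose $w:\Lambda\to\Z$ with $w\le0$
on $C$ and $C\cap\ker w=C\cap(-C)$. By Lemma~\ref{lemcone}(a), $w$ is bounded
above on $\wt(V)-\mu$ for $\mu\in\wt(V)$. Let $V^0$ be the sum of the weight
spaces on which the maximum is attained. Then $\fg^+V^0=0$, and by the PBW
Theorem $V^0$ is simple over $\fg^0$ and $V\cong\bar M_w(V^0)$. We have
$\Delta(V^0)=\Delta(V)\cap\ker w$, so $C(V^0)=C\cap(-C)$ is a subspace.

It remains to prove the last assertion, so assume that $C(V)$ is a subspace.
By Lemma~\ref{lemcone}(c) and \eqref{fock},
\begin{equation}\label{nofock}
\parbox{0.8\textwidth}{there are no operators $\xi,\eta$ on $V$ with $\xi$
homogeneous, $\eta$ locally nilpotent and $[\eta,\xi]=1$.}
\end{equation}
Put $Q=\Ann_UV$ and let $Z$ be the centre of $U/Q$.

{\bf Step 1}: We have $Q=Q_f$ for some $f$, and $B_f$ acts on $V$.

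For $c\in Z$ and $a\in\fg$ we have $[a,c]\in Z$, so $(\ad c)^2a=0$. Hence $c$
is either injective or locally nilpotent on $V$. Let $c$ be homogeneous and
locally nilpotent, and let $a$ be a root vector. If $c'=[a,c]$ were injective,
it would be bijective, and $\xi=c'^{-1}a$, $\eta=-c$ would contradict
\eqref{nofock}. So the finite dimensional $\ad\fg$-module generated by $c$ is
spanned by commuting locally nilpotent operators. Their common kernel is a
nonzero submodule of $V$, whence $c=0$.

Thus all nonzero homogeneous elements of $Z$ are bijective. If two of them
have equal degree, their ratio has an eigenvector in a weight space. Some
nontrivial linear combination of them is then not injective, hence zero. Now
Lemma~\ref{lemloop} applies. In particular $V\cong V(f,L')$ over $\fb$, for a
graded module $L'$ with finite dimensional components.

{\bf Step 2}: The $\gamma_i$ are linearly independent.

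Lift $\gamma_i$ to $\lambda_i\in\Lambda$, and put
$\hat x_i=x_i\otimes u^{\lambda_i}$ and
$\hat\partial_i=\partial_i\otimes u^{-\lambda_i}$. These elements are locally
$\ad$-nilpotent on $B_f$, and $[\fg,B_f]\subset B_f$. So each of them is
injective or locally nilpotent on $V$. By \eqref{nofock} they are all
injective, hence bijective. If $\sum_ik_i\gamma_i=0$, then
$\prod_ix_i^{k_i}$ preserves the components of $L'$ and conjugates $\theta_i$
to $\theta_i+k_i$. Taking traces, we get $k_i=0$.

It follows that $(B_f)_0=\C[\theta_1,\dots,\theta_n]$. Each nonzero
$(B_f)_\lambda$ is generated over $(B_f)_0$, on either side, by one monomial
in the $\hat x_i$, the $\hat\partial_i$ and the central elements $u^\kappa$.
This monomial is bijective on $V$. By Lemma~\ref{lemcone}(b) we get
$\Delta_f\subset C(V)$.

{\bf Step 3}: A linear function $\ell$ on $\Lambda_\R$ which is nonnegative on
$\Delta_f$ vanishes on $\Delta_f$. In other words, $\cone\Delta_f$ is a
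subspace.

The set $\Delta_f$ consists of the weights of the $(\fs\oplus\fz)$-module
$\fn/(\fn\cap Q)$, so it is stable under the Weyl group $W$ of $\fs$. The
function $\bar\ell=\sum_{\tau\in W}\ell\circ\tau$ vanishes on the roots of
$\fs$, and $0\le\ell\le\bar\ell$ on $\Delta_f$. Each element of $\Delta(V)$ is
a root of $\fs$ or lies in $\Delta_f$. So $\bar\ell$ is nonnegative, and hence
zero, on the subspace $C(V)\supset\Delta_f$.

{\bf Step 4}: The ideal $J_f$ is stable under $\ad\fs$.

The kernel of $B_f\to A_n$ is generated by the central elements
$u^\lambda-1$. So it suffices to show that $d=\ad a$ kills the centre of $B_f$
for every root $\beta$ of $\fs$ and every $a\in\fs_\beta$. If
$\beta\notin\Lambda_f$, this holds for reasons of degree. Let
$\beta\in\Lambda_f$. Then $d_0=u^{-\beta}d$ is a derivation of degree zero, so
$d_0\hat x_i=\varphi\hat x_i$ and $d_0\hat\partial_i=\hat\partial_i\psi$ with
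$\varphi,\psi\in(B_f)_0$. From
$\theta_i=\hat x_i\hat\partial_i=\hat\partial_i\hat x_i-1$ we obtain
\[
d_0\theta_i=(\varphi+\psi)\theta_i=\hat\partial_i(\varphi+\psi)\hat x_i .
\]
The last expression arises from the middle one by the substitution
$\theta_i\mapsto\theta_i+1$. So the polynomial $d_0\theta_i$ does not depend
on $\theta_i$. Being divisible by $\theta_i$, it is zero. Thus $d$ kills
$(B_f)_0$.

The derivation $d$ is locally nilpotent on the domain $R_f$. So the function
$r\mapsto\max\{k\mid d^kr\ne0\}$ takes products of nonzero elements to sums.
Two nonzero elements of $(R_f)_\lambda$ have a common nonzero
$(B_f)_0$-multiple, so this function has the same value $\ell(\lambda)\ge0$ on
both. The additive function $\ell$ on $\Z_+\Delta_f$ extends to a linear
function on $\Lambda_\R$. By Step~3 it vanishes on $\Delta_f$. Hence $d=0$ on
$R_f$, and so on $B_f$.

{\bf Step 5}: The module $V$ is basic.

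By Steps 2--4, $f$ is admissible. For $a\in\fs$, the derivations $\ad a$ and
$\ad\hat\sigma(a)$ agree on $R_f$, hence on $B_f$. So the operators
$a-\hat\sigma(a)$ define an action of $\fs$ on $V$ which commutes with
$\mathcal B$, and $V$ is a simple $\mathcal B\otimes U(\fs)$-module. Take a
common eigenvector of the $\theta_i$ in a weight space. Its eigenvalues are
not integers, because all $\hat x_i$ and $\hat\partial_i$ are injective. The
$\mathcal B$-module it generates is therefore isomorphic to an oscillator
module $P$. As $P$ is simple over $\mathcal B$, we get $V\cong P\otimes M$,
where $M=\Hom_{\mathcal B}(P,V)$ is a simple $\fs$-module. The original action
of $a\in\fs$ is $\hat\sigma(a)\otimes1+1\otimes a$, so this is an isomorphism
of $\fg$-modules. Since $V$ is a Harish-Chandra module, so is $M$.
\end{proof}

For the Schr\"odinger algebra in one space dimension, $f$ is admissible
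exactly when $f=0$ or $f$ is nonzero on the centre. In the first case the
basic modules are the simple weight $\mathfrak{sl}_2$-modules. In the second
case $\cone\Delta_f=\Lambda_\R$, so $M$ is finite dimensional. This agrees
with \cite{D,LMZ1}.

Two problems remain open here. We have not determined when modules
$\bar M_w(V^0)$ with different $w$ are isomorphic. Also, for algebras which
are not solvable, such as $\age(d)$ with $d\ge3$, our results do not cover
modules with infinite dimensional weight spaces.

\end{document}
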